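\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title[A short proof of the Waldhausen conjecture]{Heegaard surfaces and incompressible surfaces: a short proof of the Waldhausen conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Li's theorem that the Heegaard splittings of a given genus in a closed, orientable, irreducible, atoroidal 3--manifold fall into finitely many isotopy classes. We show that each strongly irreducible Heegaard surface can be isotoped to be incompressible in one of finitely many submanifolds, and then apply Haken's finiteness theorem.
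\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Any closed orientable 3--manifold can be cut along a surface into two handlebodies, and a basic question about these Heegaard splittings is how many there are. Since a splitting can always be stabilized, one fixes the genus. Waldhausen \cite{W2} conjectured that there are then finitely many up to homeomorphism. Up to isotopy there can be infinitely many, produced by twisting along an incompressible torus. The generalized Waldhausen conjecture asserts finiteness up to isotopy when there is no such torus. It was proved for Haken manifolds by Johannson \cite{Jo2,Jo3} and in general by Li \cite{L1}. This paper gives a new proof.

\begin{theorem}[Li]\label{main}
Let $M$ be a closed, orientable, irreducible and atoroidal 3--manifold. For every $g$, the Heegaard splittings of $M$ of genus $g$ fall into finitely many isotopy classes.
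\end{theorem}

The known combinatorial proofs put the Heegaard surface in almost normal form and then have to control normal tori, which can be added to a surface without changing its genus. Li \cite{L1} does this with measured laminations and 0--efficient triangulations, and he quotes Johannson's theorem and the classification of splittings of small Seifert fiber spaces. His second proof \cite{L2} is algorithmic and longer. For simple manifolds with nonempty boundary, Lackenby \cite{La1} avoids the tori by using angle structures. There are also analytic proofs for non-Haken hyperbolic manifolds \cite{CoG,KLS}. These rest on min-max theory, and to reach Theorem~\ref{main} from them one needs geometrization as well.

We use none of these tools, and normal tori play no part in our argument. Haken manifolds and Seifert fiber spaces need no separate treatment. The main step is the following theorem, which as far as we know is new. It requires neither a bound on the genus nor the absence of tori.

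\begin{theorem}\label{T2}
Let $W$ be a compact, connected, orientable and irreducible 3--manifold whose boundary is empty or incompressible. There are compact submanifolds $Y_1,\dots,Y_n$ of $\Int(W)$ such that every strongly irreducible Heegaard surface of $W$ of genus at least two is isotopic to an incompressible surface in some $Y_j$.
\end{theorem}

Here is an outline. Each side of an almost normal surface $S$ is the union of an $I$--bundle and a piece for which there are only finitely many possibilities. The two meet along annuli. If no boundary curve of these annuli is a meridian of its side, then $S$ is incompressible in a neighborhood of $S$ and the $I$--bundles (section~\ref{Sno}). If one of them is a meridian, we use strong irreducibility to find a meridian of the other side nearby. Drilling out push-offs of a subsurface containing both meridians then makes $S$ incompressible (section~\ref{Smer}). Finally, the incompressible surfaces of given genus in a submanifold of $M$ are finite in number up to twists along tori, and all such twists are isotopically trivial in $M$ (section~\ref{Sinc}). Both theorems are assembled in section~\ref{Sproof}.

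Several of the ingredients come from earlier work. The $I$--bundle goes back to Kneser and Haken. We describe it with the blocks of Schleimer \cite{Sch}, whose study of annuli in the complement of an almost normal Heegaard surface is the closest precedent for section~\ref{Smer}. Lemma~\ref{Ltrim} is a version of Lackenby's annular simplification \cite{La2}; see also \cite{FO}. The use of curves that meet every meridian is due to Casson and Gordon; see \cite{MSS}. Section~\ref{Sinc} is a routine application of the torus decomposition, and twists along compressible tori are also exploited in \cite{L1}. Weakly reducible splittings are handled as in \cite{La1}.

\section{Heegaard splittings, almost normal surfaces and blocks}\label{Spre}

\begin{notation}
All 3--manifolds are compact and orientable, and isotopies are ambient. We use $M$ for a manifold as in Theorem~\ref{main}, where atoroidal means that there is no embedded incompressible torus, and $W$ for a manifold as in Theorem~\ref{T2}. A \emph{curve} is a simple closed curve, and a curve in a surface is \emph{trivial} if it bounds a disk there and \emph{essential} otherwise. An \emph{incompressible} surface is two-sided, and its components are $\pi_1$--injective and are not spheres.
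\end{notation}

In this section we state the results that we quote and set up the decomposition on which the proof is based.

\subsection{Heegaard splittings}

A \emph{compression body} $H$ is either a handlebody or a connected manifold obtained by attaching 1--handles to one side of $\partial_-H\times I$, where $\partial_-H$ is a closed surface with no sphere components. We write $\partial_+H=\partial H-\partial_-H$. Compression bodies are irreducible. A \emph{meridian} of $H$ is an essential curve in $\partial_+H$ that bounds a disk in $H$, called a \emph{meridian disk}. By Dehn's lemma, it is enough that the curve be null-homotopic in $H$.

A Heegaard splitting $W=H_1\cup_SH_2$ is a decomposition into compression bodies with $S=\partial_+H_1=\partial_+H_2$. It is \emph{irreducible} if no curve is a meridian of both sides. It is \emph{strongly irreducible} \cite{CG} if both sides have meridians and every meridian of $H_1$ meets every meridian of $H_2$. A strongly irreducible splitting is irreducible. If its genus is at least two, then meridians of opposite sides cannot cross in exactly one point, since the boundary of a neighborhood of their union would be a meridian of both sides.

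\begin{theorem}[Scharlemann--Thompson \cite{ST}; see section 3 of \cite{La1}]\label{Tthin}
An irreducible Heegaard surface of genus $g\ge2$ in $M$ is the amalgamation of a generalized Heegaard splitting with the following properties. It consists of a closed incompressible surface $F$, possibly empty or disconnected, and a Heegaard surface $S_W$ of each component $W$ of $M$ cut along $F$. Each $S_W$ is strongly irreducible or parallel to a component of $\partial W$. The Euler characteristics of $F$ and $\bigcup S_W$ are bounded below in terms of $g$.

The amalgamation is determined up to isotopy by these surfaces and their arrangement into ordered levels \cite[Proposition 3.1]{La1}.
\end{theorem}

\subsection{Almost normal surfaces}

Fix a simplicial triangulation of $W$. A closed surface in $\Int(W)$ is \emph{almost normal} if it meets the tetrahedra in normal triangles and quadrilaterals together with at most one exceptional piece. The exceptional piece is an octagon, or two normal disks joined by an unknotted tube.

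\begin{theorem}[Rubinstein \cite{R}, Stocking \cite{St}; see \cite{BDS} when $\partial W\neq\emptyset$]\label{Tan}
A strongly irreducible Heegaard surface of $W$ of genus at least two is isotopic to an almost normal surface.
\end{theorem}

We also need Haken's finiteness theorem. A properly embedded surface is \emph{essential} if it is incompressible and $\partial$--incompressible and no component is $\partial$--parallel.

\begin{theorem}[Corollary 2.3 of \cite{JO}; see also \cite{O}]\label{Thaken}
Let $Z$ be an irreducible 3--manifold, with empty or incompressible boundary, that contains no essential torus or annulus. For each $k$, the essential surfaces in $Z$ with $\chi\ge-k$ fall into finitely many isotopy classes.
\end{theorem}

We allow the surfaces here to be disconnected. This adds nothing, because a family of disjoint essential surfaces is determined up to isotopy by the isotopy classes of its members.

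\subsection{Blocks}\label{SSblocks}

Let $W=H_1\cup_SH_2$ be a Heegaard splitting with $S$ almost normal. The surface $S$ cuts the tetrahedra into \emph{blocks}. A block lying between two parallel normal disks is a \emph{product block}, and the others are \emph{core blocks}. The pieces of $S$ in a tetrahedron form a bounded number of parallel families, so the number of core blocks is bounded in terms of the triangulation alone.

Take a set of blocks in $H_i$ that includes all the core blocks in $H_i$. Let $X$ be a regular neighborhood in $H_i$ of their union, and let $J$ be the closure of $H_i-X$. The product structures of the remaining blocks fit together to make $J$ an $I$--bundle over a compact surface, which may be disconnected or non-orientable. Its horizontal boundary is $J\cap S$. Its vertical boundary is $X\cap J$, a union of annuli properly embedded in $H_i$. Note that $\partial_-H_i\subset X$. We call $H_i=X\cup J$ a \emph{decomposition} of $H_i$, and we call the components of $X\cap J$ its \emph{annuli}.

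We use three decompositions.
\begin{enumerate}
\item For $i=1,2$, the decomposition $H_i=X_i\cup J_i$ comes from the core blocks alone. We put $G_i=X_i\cap S$.
\item The decomposition $H_2=X\cup J$ comes from the core blocks in $H_2$ together with all blocks in $H_2$ that meet $G_1$. We put $G=X\cap S$, so that $G_1\subset\Int(G)$.
\end{enumerate}

\begin{definition}
An object in $W$ constructed from $S$ is \emph{bounded} if its isotopy class belongs to a finite list that depends only on the triangulation, and not on $S$.
\end{definition}

\begin{lemma}\label{Lbdd}
The quadruple $(X_1,X_2,G_1,G_2)$ is bounded. So is the pair $(X,G)$, together with the annuli $X\cap J$.
\end{lemma}
\begin{proof}
The number of blocks that meet a given block is bounded in terms of the triangulation. Hence all these sets lie in a union of at most $N$ blocks, with $N$ independent of $S$. They are determined up to isotopy by these blocks and by a record of which blocks were used for $X_1$, $X_2$ and $X$. Only a bounded number of pieces of $S$ lie in the boundaries of these blocks. Up to an isotopy preserving the triangulation, those pieces are determined by their types and by the positions of their corners relative to one another along the edges. They cut the tetrahedra into a bounded number of regions, among which are our blocks. So there are finitely many possibilities.
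\end{proof}

\section{Making the surface incompressible, the case with no meridian}\label{Sno}

This section treats the case in which the annuli of $X_1$ and $X_2$ do not give rise to compressions of $S$.

\begin{lemma}\label{Lno}
Suppose that, for $i=1,2$, no component of $\partial G_i$ is a meridian of $H_i$. Then a regular neighborhood $Y$ of $K=S\cup J_1\cup J_2$ is bounded, and $S$ is $\pi_1$--injective in $Y$.
\end{lemma}
\begin{proof}
The set $K$ is the union of $G_1\cup G_2$ and the closure of $W-(X_1\cup X_2)$. So $Y$ is bounded by Lemma~\ref{Lbdd}.

Let $\sigma$ be the involution of the horizontal boundary of $J_i$ that exchanges the ends of each fiber. We claim that a loop $\ell$ in this horizontal boundary is null-homotopic in $S$ if and only if $\sigma(\ell)$ is. The two boundary curves of an annulus of the decomposition are homotopic in $H_i$. If one is trivial in $S$, then the other is null-homotopic in $H_i$, and since it is not a meridian it is trivial too. Thus $\sigma$ permutes the trivial components of $\partial G_i$. For any connected subsurface $C\subset S$, the kernel of $\pi_1(C)\to\pi_1(S)$ is normally generated by the components of $\partial C$ that are trivial in $S$. The claim follows.

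Let $B$ be the surface formed by the midpoints of the fibers of $J_1$ and $J_2$. Then $K-B$ deformation retracts onto $S$. Suppose a loop in $S$ is null-homotopic in $K$. Choose a null-homotopy $f\colon D^2\to K$ transverse to $B$ such that $f^{-1}(B)$ has as few circles as possible. If there is a circle, take a thin annulus around an innermost one. The images of its inner and outer boundary curves slide along the fibers to loops $\ell$ and $\sigma(\ell)$ in $S$. The inner curve is null-homotopic in $K-B$, so $\ell$ is null-homotopic in $S$. By the claim, so is $\sigma(\ell)$. We can therefore redefine $f$ inside the outer curve so that it misses $B$ there, contrary to minimality. Hence $f$ misses $B$, and the loop is null-homotopic in $S$.
\end{proof}

\section{Making the surface incompressible, the meridian case}\label{Smer}

Throughout this section, $S$ is an almost normal strongly irreducible Heegaard surface of genus at least two, and some component $a$ of $\partial G_1$ is a meridian of $H_1$. Our aim is Lemma~\ref{Lsigma}, which places meridians of both sides in one bounded subsurface. We begin by finding a second curve in $G_1$. It will be used only to exclude one degenerate case.

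\begin{lemma}\label{Le}
The surface $G_1$ contains a curve $e$ that is essential in $S$ and not isotopic to $a$.
\end{lemma}
\begin{proof}
Suppose not. If a component of $G_1$ does not lie in a disk, then filling in its complementary disks gives a $\pi_1$--injective subsurface all of whose essential curves are isotopic to $a$. Such a subsurface is an annulus. So $G_1$ lies in a disjoint union of disks and an annulus parallel to $a$, and any curve disjoint from $a$ can be isotoped off $G_1$.

Cut $H_1$ along a meridian disk bounded by $a$. Since $S$ has genus at least two, one of the resulting compression bodies has positive genus. Its positive boundary contains a non-separating curve $c$ that either bounds a disk in it or is homotopic into its negative boundary. We may take $c$ to lie in $S-a$. Then $[c]$ is not a multiple of $[a]$ in the first homology of $S$. After an isotopy, $c$ misses $G_1$, and so lies in the horizontal boundary $C$ of a component $Q$ of $J_1$.

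Let $B$ be the base of $Q$, and let $\hat B$ and $\hat C$ be the closed surfaces obtained by capping off $B$ and $C$ with disks. Define a map $H_1\to B/\partial B$ by projecting $Q$ to $B$ and sending the rest of $H_1$, including $\partial_-H_1$, to the point $\partial B/\partial B$. The image of $c$ is null-homotopic. Now $B/\partial B$ is $\hat B$ with finitely many points identified, so $\pi_1(\hat B)$ injects into $\pi_1(B/\partial B)$. Also $\hat C$ is a double cover of $\hat B$. Hence $c$ is null-homotopic in $\hat C$, and so it is homologous in $S$ to a combination of components of $\partial C\subset\partial G_1$. Each of these is trivial or isotopic to $a$. Thus $[c]$ is a multiple of $[a]$, a contradiction.
\end{proof}

We now work with the decomposition $H_2=X\cup J$. The curves $a$ and $e$ lie in $\Int(G)$. Call the components of $X$ and of $J$ \emph{parts}. Suppose that $H$ is a union of parts and is isotopic to $H_2$, and put $S'=\partial_+H$. An annulus of the decomposition that lies in $H$ is either properly embedded in $H$ or contained in $S'$. We call it \emph{interior} or \emph{exposed} accordingly. The subsurface
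\[
\Gamma=S'\cap X
\]
is the union of the exposed annuli and the components of $G$ that remain in $S'$. The boundary of each interior annulus lies in $\partial\Gamma$. We call an interior annulus \emph{rigid} if it is incompressible in $H$ and not $\partial$--parallel.

\begin{lemma}\label{Ltrim}
We can choose $H$ with the following properties.
\begin{enumerate}
\item Some isotopy that carries $H_2$ to $H$ carries $a$ and $e$ into $\Int(\Gamma)$.
\item Each interior annulus is either rigid, or is the side $\partial D^2\times I$ of a ball $D^2\times I\subset H$ that meets $S'$ in $D^2\times\partial I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Property (1) holds for $H_2$ itself. Among all $H$ with this property, choose one with the fewest parts, and keep the names $a$ and $e$ for the images of the two curves. Then $S'$ is a strongly irreducible Heegaard surface, and $a$ is a meridian of the side opposite to $H$. Let $A$ be an interior annulus that is not rigid. Its boundary misses $a$ and $e$.

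Suppose $A$ is compressible. Its boundary curves bound disks in $H$ and miss $a$, so by strong irreducibility they bound disks $D$ and $D'$ in $S'$. If these disks are disjoint, then the sphere $D\cup A\cup D'$ bounds a ball in $H$, as required in (2). Otherwise we may assume that $D'\subset D$. Pushing $D'$ slightly into $H$ turns $A\cup D'$ into a properly embedded disk with boundary $\partial D$, and this disk is parallel to $D$. It follows that the torus $A\cup(D-D')$ bounds a region $Z\subset H$, and that $H$ can be carried to the closure of $H-Z$ by an isotopy that moves $S'$ only near $D$. The curves $a$ and $e$ miss $D$, since they are essential and miss $\partial D$. So the closure of $H-Z$ has property (1) and fewer parts than $H$, a contradiction.

Suppose $A$ is parallel to an annulus $R\subset S'$ across a solid torus $Z$. Then $H$ can be carried to the closure of $H-Z$ by an isotopy that takes $R$ to $A$ and fixes the rest of $S'$. Each of $a$ and $e$ either misses $R$ or is a core of $R$. In the second case it goes to a core of $A$, which is now exposed. Again property (1) holds with fewer parts, a contradiction.
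\end{proof}

\begin{lemma}\label{Lsigma}
The surface $S$ is isotopic to a surface $S'$ having a bounded subsurface $\Sigma$ that contains a meridian of each side of $S'$.
\end{lemma}
\begin{proof}
Take $H$ and $S'$ as in Lemma~\ref{Ltrim}, and call the balls in (2) \emph{plugs}. Any two plugs are nested or disjoint. A plug contains no rigid annulus, and it misses $a$ and $e$. Cut $H$ along the rigid annuli, and let $P$ be the component that contains $a$. Then $P$ consists of a single part $P_0$ with disjoint plugs attached along some of its annuli, and $a\subset P_0$.

\smallskip
\emph{Case 1. $P_0$ is a component of $X$.}

Choose a meridian disk $\Delta$ of $H$ that meets the rigid annuli in as few components as possible. The usual surgeries on $\Delta$ remove all circles of intersection, and all arcs that are inessential in an annulus. If an arc remained, an outermost one in $\Delta$ would give a $\partial$--compression of a rigid annulus. The resulting disk would miss all the rigid annuli, and it would be a meridian disk because the annulus is incompressible and not $\partial$--parallel. So $\Delta$ misses the rigid annuli.

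By strong irreducibility $\partial\Delta$ meets $a$, so $\Delta\subset P$. The plugs meet $S'$ in disks, so $\partial\Delta$ can be isotoped into $\Sigma=P_0\cap S'$. This surface also contains $a$. It is a union of components of $G$ and annuli of the decomposition, so it is bounded by Lemma~\ref{Lbdd}.

\smallskip
\emph{Case 2. $P_0$ is a component of $J$.}

The $I$--bundle structure of $P_0$ extends over the plugs. So $P$ is an $I$--bundle over a connected surface $B$, its horizontal boundary lies in $S'$, and each component of its vertical boundary is exposed or rigid. Since $a$ lies in $\Int(\Gamma)$, it is a core of an exposed vertical annulus $A_0$ of $P$. No other vertical annulus of $P$ is exposed. Indeed, the vertical disk over an arc joining such an annulus to $A_0$ would be a meridian disk of $H$ crossing $a$ exactly once.

If $A_0$ were the whole vertical boundary, then we would have $P=H$, and $\Gamma$ would lie in the union of $A_0$ and the plugs. Then $e$ would be isotopic to $a$, which it is not. So $P$ has another vertical annulus $A_1$, and $A_1$ is rigid. The surface $B$ is not an annulus, since otherwise $A_1$ would be $\partial$--parallel.

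Let $\gamma_0$ and $\gamma_1$ be the components of $\partial B$ under $A_0$ and $A_1$. Let $B_0\subset B$ be a regular neighborhood of the union of $\gamma_0$, $\gamma_1$ and an arc joining them. It is a pair of pants. Let $\beta\subset B_0$ be an arc with both ends on $\gamma_0$ that separates $\gamma_1$ from the third boundary curve. Then $\beta$ cuts $B$ into an annulus containing $\gamma_1$ and a surface $B_1$ that is not a disk.

The vertical disk $\Delta$ over $\beta$ is properly embedded in $H$, and we claim that it is a meridian disk. If not, it cuts a ball off $H$. This ball contains no rigid annulus, so it is on the $B_1$ side of $\Delta$, and it is exactly the $I$--bundle over $B_1$. But that bundle is not a ball.

Let $P_1$ be the $I$--bundle over $B_0$, and let $\Sigma=P_1\cap S'$. Then $\Sigma$ contains the meridians $a$ and $\partial\Delta$. To see that $\Sigma$ is bounded, thicken a meridian disk bounded by $a$ to a 2--handle attached to $P_1$ along $A_0$. The union of $P_1$ and this handle is an $I$--bundle over an annulus, and so is a collar $A_1\times[0,1]$ on one side of $A_1$. In this collar, $\Sigma$ is obtained from the two annuli $\partial A_1\times[0,1]$ by adding a tube along a spanning arc of $A_1\times\{1/2\}$. By the uniqueness of collars, the isotopy class of $\Sigma$ depends only on $A_1$ and the choice of side. Since $A_1$ is an annulus of the decomposition, $\Sigma$ is bounded by Lemma~\ref{Lbdd}.
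\end{proof}

\begin{lemma}\label{Lbust}
Let $W=H_1'\cup_{S'}H_2'$ be a strongly irreducible splitting, and suppose a subsurface $\Sigma\subset S'$ contains a meridian of each side. Push a copy of $\Sigma$ slightly to each side of $S'$, and let $Y$ be the exterior of the two copies. Then $S'$ is incompressible in $Y$.
\end{lemma}
\begin{proof}
Let $b\subset\Sigma$ be a meridian of $H_2'$, let $b^+$ be its copy in $H_1'$, and let $R$ be the annulus between them. By symmetry and the loop theorem, it suffices to show that every meridian disk of $H_1'$ meets $b^+$. If not, choose a meridian disk $D$ that misses $b^+$ and meets $R$ in as few components as possible. No circle of $D\cap R$ is essential in $R$, since $b$ is not a meridian of $H_1'$. Every arc of $D\cap R$ has both ends on $b$. So surgery on $D$ along an innermost circle or an outermost arc in $R$ would give a meridian disk that misses $b^+$ and has fewer intersections. Hence $D\cap R=\emptyset$. Then $\partial D$ misses $b$, contrary to strong irreducibility.
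\end{proof}

\section{Incompressible surfaces in submanifolds}\label{Sinc}

In this section we prove the following extension of Theorem~\ref{Thaken}. Call a closed orientable surface in $M$ \emph{admissible} if each of its components has genus at least two and lies in no ball.

\begin{proposition}\label{Pfin}
Let $Y$ be a compact submanifold of $M$, not necessarily connected. For each $k$, the admissible surfaces with $\chi\ge-k$ that are incompressible in $Y$ fall into finitely many isotopy classes in $M$.
\end{proposition}

We first replace $Y$ by a link exterior.

\begin{lemma}\label{Llink}
There is a link in $M$, possibly empty, whose exterior $E$ is irreducible with incompressible boundary, such that every admissible surface that is incompressible in $Y$ is isotopic in $M$ to an incompressible surface in $E$.
\end{lemma}
\begin{proof}
We modify $Y$ in a way that does not depend on the surface $S$. Suppose a sphere in $Y$ bounds no ball in $Y$, and let $V$ be a ball that it bounds in $M$. An innermost circle of $S\cap\partial V$ in $\partial V$ bounds a disk in $S$. Replace that disk by the disk in $\partial V$ and push off. This preserves incompressibility in $Y$, and it is an isotopy in $M$ because $M$ is irreducible and $S$ is admissible. After finitely many such steps $S$ misses $\partial V$, and hence misses $V$. Then $S$ is incompressible in $Y\cup V$, which has fewer boundary components than $Y$. So we may assume that $Y$ is irreducible.

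Now $S$ can be isotoped off any compressing disk for $\partial Y$. Cutting along such disks and discarding ball components, we may assume that $\partial Y$ is incompressible in $Y$. In particular it contains no spheres. By a theorem of Myers \cite{My}, a connected 3--manifold with no sphere in its boundary contains a knot whose exterior is irreducible with incompressible boundary. Choose such a knot in each component of the closure of $M-Y$. The exterior $E$ of the resulting link is obtained by gluing irreducible manifolds along incompressible surfaces. So it is irreducible with incompressible boundary, and each component of $Y$ is $\pi_1$--injective in it.
\end{proof}

By a \emph{twist} we mean a Dehn twist, in any direction, supported in a product neighborhood of an embedded torus.

\begin{lemma}\label{Ltwist}
Every twist of $M$ is isotopic to the identity.
\end{lemma}
\begin{proof}
Every torus in $M$ is compressible, so it bounds a solid torus or lies in a ball. The twist is therefore supported in a solid torus or a ball. A homeomorphism of either that fixes the boundary pointwise is isotopic to the identity relative to the boundary.
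\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pfin}]
By the two lemmas, it suffices to show that the admissible incompressible surfaces $S\subset E$ with $\chi(S)\ge-k$ are finite in number up to isotopy and twists. If $E=M$, this is Theorem~\ref{Thaken}. Otherwise we use the torus decomposition of $E$ \cite{JS,Jo1}; see \cite{Ha} for the facts about Seifert fiber spaces used below. Let $\mathcal T$ be a minimal family of incompressible tori that cuts $E$ into Seifert fiber spaces and manifolds with no essential torus or annulus. Call the non-Seifert pieces \emph{simple}. Every torus in $M$ separates. By minimality, if a torus of $\mathcal T$ lies between two Seifert pieces, then the two fiber slopes on it differ, whichever fibrations are chosen. We may assume $E$ is not itself Seifert fibered, since then there is no such $S$.

Isotope $S$ to meet $\mathcal T$ in as few curves as possible. For each piece $Z$, the surface $S_Z=S\cap Z$ is then essential, with $\chi(S_Z)\ge-k$. If $Z$ is simple, Theorem~\ref{Thaken} leaves finitely many possibilities for $S_Z$ up to isotopy. If $Z$ is Seifert fibered, then $S_Z$ is isotopic to a union of vertical annuli or to a horizontal surface. When $Z$ is the twisted $I$--bundle over a Klein bottle, we choose the fibration for which $S_Z$ is vertical. In all other cases the base orbifold $O$ has $\chi(O)<0$, and a horizontal $S_Z$ of degree $d$ has $\chi(S_Z)=d\,\chi(O)$. So $d$ is bounded.

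It follows that, for each $T\in\mathcal T$, there are finitely many possibilities for $S\cap T$ up to isotopy in $T$. This is clear if $T$ borders a simple piece. Otherwise $S\cap T$ has bounded intersection number with each of two distinct fiber slopes. So we may fix $S\cap\mathcal T$ up to isotopy, and we next show that each Seifert piece $Z$ allows finitely many surfaces $S_Z$ up to isotopy and twists.

Suppose $S_Z$ is vertical. It lies over a family of disjoint arcs in $O$ with a given number of endpoints. There are finitely many such families up to homeomorphisms of $O$ that preserve each boundary component and cone point. Since tori separate, $O$ is a sphere or projective plane with holes and cone points. Dehn twists along two-sided curves generate a finite-index subgroup of its mapping class group, as one sees by induction from the Birman exact sequence (see \cite{Ko} for the non-orientable case). Each of these lifts to a twist along a vertical torus.

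Suppose $S_Z$ is horizontal, with given boundary and hence given degree $d$. Cut $O$ along arcs into disks that each contain at most one cone point. The surface meets the annulus over each arc in $d$ spanning arcs with given endpoints, and it meets the complementary solid tori in meridian disks. So it is determined up to isotopy by how its arcs wind around these annuli, and two such surfaces differ by one integer for each annulus. Both surfaces have meridional boundary in each solid torus, so these integers form a cycle in the graph dual to the arcs of $O$. This cycle is a class in the first homology of the surface underlying $O$. A twist in the fiber direction, along the torus over a two-sided curve $c$, changes the class by $\pm d[c]$. The classes of two-sided curves generate a subgroup of finite index, so there are finitely many surfaces up to twists.

Finally, thicken each $T\in\mathcal T$ to $T\times I$, and extend the isotopies and twists of the pieces over these products. We may then assume that every $S_Z$ belongs to a finite list. What remains of $S$ in $T\times I$ is a family of incompressible spanning annuli with given boundary. There are finitely many such families up to isotopy relative to the boundary and twists along $T$.
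\end{proof}

\section{Proof of the main theorem}\label{Sproof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Fix a triangulation of $W$. By Theorem~\ref{Tan} we may assume that the Heegaard surface $S$ is almost normal. If, for $i=1,2$, no component of $\partial G_i$ is a meridian of $H_i$, then $S$ is incompressible in a bounded submanifold by Lemma~\ref{Lno}. Otherwise, relabel the sides so that a component of $\partial G_1$ is a meridian of $H_1$. By Lemmas~\ref{Lsigma} and \ref{Lbust}, $S$ is isotopic to an incompressible surface in a submanifold $Y$ whose isotopy class is determined by the bounded surface $\Sigma$. So $Y$ is bounded in this case too. Choose one submanifold from each of the finitely many isotopy classes that occur, and remove a collar of $\partial W$ from it if necessary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Waldhausen's theorem \cite{W1}, the 3--sphere has one splitting of each genus, so assume $M\ne S^3$. The same theorem shows that a reducible splitting of an irreducible manifold is a stabilization. Stabilization is well defined up to isotopy, so it suffices to count irreducible splittings. A lens space has only one Heegaard torus up to isotopy \cite{Bo}, so we may also assume $g\ge2$.

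Apply Theorem~\ref{Tthin} to an irreducible splitting of genus $g$. The surface $F$ contains no tori, and by Theorem~\ref{Thaken} there are finitely many possibilities for it. Fix one. Each component $W$ of $M$ cut along $F$ is irreducible with empty or incompressible boundary, and $S_W$ has genus at least two. After an isotopy supported in $\Int(W)$, the surface $S_W$ is incompressible in a submanifold $Y_W\subset\Int(W)$ taken from a finite list. This is Theorem~\ref{T2} if $S_W$ is strongly irreducible, and it is obvious if $S_W$ is parallel to a boundary component. Fix these choices as well, and let $Y$ be the disjoint union of the $Y_W$ and a thin neighborhood of $F$.

The surface $F\cup\bigcup S_W$ is incompressible in $Y$, and its Euler characteristic is bounded below in terms of $g$. It is also admissible. Indeed, if $F\neq\emptyset$, then each component has nontrivial image in $\pi_1(M)$, because $\pi_1(S_W)$ maps onto $\pi_1(W)$. If $F=\emptyset$ and the Heegaard surface lay in a ball, then the boundary of that ball would lie in a handlebody and would bound a ball on its other side too, so $M$ would be $S^3$.

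By Proposition~\ref{Pfin}, there are finitely many possibilities for $F\cup\bigcup S_W$ up to isotopy in $M$. Each of them can be arranged into levels in finitely many ways. So there are finitely many generalized Heegaard splittings to consider, and each determines its amalgamation up to isotopy.
\end{proof}

\end{document}
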